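\documentclass{amsart}
\usepackage{amsmath,amssymb,latexsym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\D}{\Diamond}
\newcommand{\R}{\mathcal R}
\newcommand{\A}{\mathfrak A}
\newcommand{\F}{\mathfrak F}
\newcommand{\G}{\mathfrak G}
\newcommand{\M}{\mathfrak M}
\newcommand{\SPi}{\mathsf{SPi}}
\newcommand{\Ser}{\mathsf D}
\newcommand{\Kr}{\mathsf{Kr}}
\newcommand{\cont}{2^{\aleph_0}}

\title{Blok's Dichotomy for Strictly Positive Modal Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spi-logics are the equational theories of meet-semilattices with monotone operators, written as sets of implications between strictly positive modal formulas. The degree of Kripke incompleteness of an spi-logic is the number of spi-logics that have the same Kripke frames. We prove that, in the unimodal language, this degree is always $1$ or $\cont$. It is $\cont$ whenever the logic fails in some serial frame, and the same holds in every countable signature if the conclusions of the axioms begin with a diamond. In contrast to Boolean modal logic, splittings do not account for degree $1$: the unimodal co-splittings form one countable chain, whereas continuum many spi-logics have degree $1$.
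\end{abstract}

\maketitle

This paper measures the gap between the algebraic and the relational semantics of strictly positive modal logic. The formulas of this logic use only variables, $\top$, $\land$ and diamonds, and its statements are implications between such formulas. Following Kikot, Kurucz, Tanaka, Wolter and Zakharyaschev~\cite{KKTWZ}, we call deductively closed sets of these implications \emph{spi-logics}. We ask how many spi-logics can share one class of Kripke frames.

\section{Background}\label{s:bg}

\subsection{Strictly positive logics}
Strictly positive implications are the concept inclusions of the description logic $\mathcal{EL}$~\cite{BKM,BBL} and the sequents of the Reflection Calculus $\mathsf{RC}$~\cite{Bek12,Das}. Their proof calculus is that of semilattices with monotone operators, while the intended models are often Kripke frames. The two semantics agree for many natural axioms~\cite{Jac,Sof,KKTWZ}, but not for all: already $\D p\to p$ axiomatises a Kripke incomplete logic~\cite{Bek15,KKTWZ}.

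The systematic study of this phenomenon began in~\cite{KKTWZ}. That paper gives general methods for proving completeness, pairs of complete and incomplete logics with the same frames, and a proof that completeness is undecidable. It also determines the complete logics among the extensions of the logic of equivalence relations, whose lattice had been described by Jackson~\cite{Jac}. The corresponding problem for linear quasiorders is solved in~\cite{KKWZ}.

\subsection{Degrees of incompleteness}
Fine~\cite{Fine} defined the degree of incompleteness of a normal modal logic as the number of normal modal logics with the same frames. Blok~\cite{Blok} proved that a consistent normal unimodal logic has degree $1$ if it is a join of co-splittings, and degree $\cont$ otherwise; see~\cite[\S10.5]{CZ}. There are versions of this theorem for other semantics~\cite{HL} and for tense logics~\cite{Chen}.

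Such a dichotomy is not automatic. If only finite frames are compared, every nonzero countable cardinal is the degree of some transitive modal logic~\cite{BBM}. Descriptive set theory excludes cardinals strictly between $\aleph_0$ and $\cont$ in that setting~\cite{ABT}, but it does not exclude the countable ones.

\section{Research problem and results}\label{s:results}

The first problem in the concluding section of~\cite{KKTWZ} asks what the degrees of incompleteness of spi-logics are, and whether they are again governed by co-splittings. Blok's theorem gives no information here. Strictly positive implications are Sahlqvist formulas, so spi-logics with the same frames all axiomatise the same normal modal logic. Moreover, his constructions depend on negation and boxes. We prove the following.

\begin{description}
\item[(\emph{dichotomy})] Every unimodal spi-logic has degree $1$ or $\cont$ (Theorem~\ref{t:main}). In particular, each incomplete one shares its frames with continuum many others.

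\item[(\emph{seriality})] Every unimodal spi-logic that fails in some serial frame has degree $\cont$. This extends to all countable signatures, provided that the frames of the logic can be defined by implications whose conclusions begin with a diamond (Theorem~\ref{t:nonserial}). It covers the spi-fragments of $\mathsf{K4}$, $\mathsf{S4}$, $\mathsf{S4.3}$ and $\mathsf{S5}$, the calculus $\mathsf{RC}$, and the logics of nontrivial role inclusions in $\mathcal{EL}$.

\item[(\emph{splittings})] The unimodal co-splittings are exactly the logics axiomatised by $\D^n\top\to\D^{n+1}\top$, for $n\ge0$, and they have degree $1$ (Theorem~\ref{t:split}). However, there are continuum many other logics of degree $1$ (Theorem~\ref{t:many}).
\end{description}
Thus the numerical half of Blok's theorem holds for spi-logics, and the lattice-theoretic half fails. We do not obtain the full dichotomy for several diamonds; \S\ref{s:concl} says which cases remain.

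From Blok's proof we borrow the general plan of looking for algebras that refute a logic without adding any frames to it. The constructions are different. In \S\ref{s:tools} we weaken implications without changing their frames, and show how one suitable algebra produces continuum many logics. In \S\ref{s:nonserial} we find such an algebra for logics that fail in a serial frame, and in \S\ref{s:serial} for the remaining incomplete unimodal logics. Logics of degree $1$ are the subject of \S\ref{s:strict}.

\section{Preliminaries}\label{s:prelim}

\subsection{Formulas, logics and algebras}
Fix a nonempty, at most countable signature $\R$ and a countably infinite set of variables. \emph{Formulas} are built from variables and $\top$ by $\land$ and the operators $\D_R$, $R\in\R$. An \emph{implication} $\sigma\to\tau$ has the formulas $\sigma$ and $\tau$ as its \emph{premise} and \emph{conclusion}. It is a \emph{$\D$-implication} if $\tau$ has the form $\D_R\tau'$.

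An \emph{spi-logic} is a set of implications that contains $p\to p$, $p\to\top$, $p\land q\to q\land p$ and $p\land q\to p$, and is closed under substitution and the rules
\[
\frac{\sigma\to\tau\quad\tau\to\varrho}{\sigma\to\varrho},\qquad
\frac{\sigma\to\tau\quad\sigma\to\varrho}{\sigma\to\tau\land\varrho},\qquad
\frac{\sigma\to\tau}{\D_R\sigma\to\D_R\tau}.
\]
The least spi-logic is $\SPi$, and the least one containing $\Sigma$ is $\SPi+\Sigma$. There are at most $\cont$ spi-logics.

We regard each formula as a possibly empty conjunction of variables and formulas $\D_R\varrho$, called its \emph{conjuncts}. The modal depth of $\sigma$ is $d(\sigma)$, and $\sigma^\top$ is the result of substituting $\top$ for all its variables. For a word $u=R_1\dots R_n$ over $\R$, we abbreviate $\D_{R_1}\dots\D_{R_n}$ to $\D_u$.

A \emph{SLO} is a meet-semilattice with greatest element $\top$ and monotone operations $\D_R$. It \emph{validates} $\sigma\to\tau$ if $\sigma\le\tau$ under all valuations. The implications valid in a SLO form an spi-logic.

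\subsection{Frames and tree models}
Kripke frames and models are as usual. A \emph{$u$-path} is a path whose edges spell the word $u$. A point is \emph{on a cycle} if a nonempty path leads from it to itself. Its \emph{height} is the supremum of the lengths of the paths starting at it, and a \emph{dead end} is a point of height $0$. A point of a model is \emph{labelled} if some variable is true at it.

The sets defined by formulas in a model $\M$ form a SLO $\A(\M)$. It validates an implication iff all substitution instances of the implication hold at every point of $\M$.

Each formula $\sigma$ has a finite \emph{tree model} $\M_\sigma$. The variables true at its root are the variable conjuncts of $\sigma$, and each conjunct $\D_R\varrho$ contributes an $R$-edge from the root to a copy of $\M_\varrho$. Every finite tree model with finitely many true variables arises in this way. Homomorphisms of models preserve edges and the truth of variables. We use the following facts without further mention.

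\begin{proposition}[{\cite{BKM}; \cite[\S4.2]{KKTWZ}}]
A formula $\sigma$ is true at a point $x$ of $\M$ iff some homomorphism $\M_\sigma\to\M$ sends the root to $x$. An implication $\sigma\to\tau$ belongs to $\SPi$ iff $\tau$ is true at the root of $\M_\sigma$.
\end{proposition}

A variable $p$ \emph{occurs at} the word $u$ in $\sigma$ if a $u$-path leads from the root of $\M_\sigma$ to a point where $p$ is true. In that case $\sigma\to\D_up$ is in $\SPi$.

\subsection{Degrees and serial frames}
Let $\Kr_\Sigma$ be the class of frames validating $\Sigma$; we say that $\Sigma$ \emph{defines} this class. For an spi-logic $L$, let $L^+$ consist of the implications valid in all frames in $\Kr_L$. Then $L\subseteq L^+$ and $\Kr_{L^+}=\Kr_L$. The logic $L$ is \emph{complete} if $L=L^+$. Its \emph{degree} $\deg L$ is the number of spi-logics $L'$ with $\Kr_{L'}=\Kr_L$. All these logics are contained in $L^+$.

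A frame is \emph{serial} if every point has an $R$-successor for every $R\in\R$. Let $\Ser$ be the set of implications valid in all serial frames. Note that $L\subseteq\Ser$ implies $L^+\subseteq\Ser$. The model $\M_\sigma^\infty$ is obtained from $\M_\sigma$ by adding an unlabelled point $\infty$ and, for all $R$, an $R$-edge to $\infty$ from every point, including $\infty$ itself.

\begin{lemma}\label{l:serial}
An implication $\sigma\to\tau$ is in $\Ser$ iff $\tau$ is true at the root of $\M_\sigma^\infty$. In that case, a variable that occurs at $u$ in $\tau$ also occurs at $u$ in $\sigma$.
\end{lemma}

\begin{proof}
The model $\M^\infty_\sigma$ is serial, which gives one direction. For the other, let $h$ be a homomorphism from $\M_\sigma$ to a serial model. Formulas true at $\infty$ are variable-free, and so true everywhere in a serial model. It follows by induction that a formula true in $\M_\sigma^\infty$ at a point $x\ne\infty$ is true at $h(x)$. The last statement holds because a path to a labelled point avoids $\infty$.
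\end{proof}

\section{Tools and techniques for computing degrees}\label{s:tools}

\subsection{Weakening implications}
For $\iota=(\sigma\to\tau)$, a word $u$ and a fresh variable $r$, set
\[
\iota^u=\bigl(\D_u(r\land\sigma)\to\D_u(r\land\tau)\bigr).
\]
Let $\iota^\circ$ be the result of adding all variables of $\tau$ to $\sigma$ as conjuncts. Both implications are derivable from $\iota$. For a set $\Delta$ of implications and $m\geq1$, put
\[
\Delta_m=\{\iota^\circ\mid\iota\in\Delta\}\cup\{\iota^u\mid\iota\in\Delta,\ |u|=m\}.
\]

\begin{lemma}\label{l:weak}
Suppose that $\iota$ fails at a point $x$ of a frame $\F$.
\begin{itemize}
\item[$(i)$] If $x$ is on a cycle then, for every $m$, some $\iota^u$ with $|u|=m$ fails in $\F$.
\item[$(ii)$] If $x$ is not on a cycle and $\iota$ is a $\D$-implication, then $\iota^\circ$ fails at $x$.
\end{itemize}
Hence $\Kr_{\Delta_m}=\Kr_\Delta$ for every set $\Delta$ of $\D$-implications and every $m\ge1$.
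\end{lemma}

\begin{proof}
Take a valuation refuting $\iota$ at $x$. For $(i)$, make $r$ true at $x$ only, and take a path of length $m$ that ends in $x$. If its word is $u$, then $\iota^u$ fails at its first point. For $(ii)$, make all variables true at $x$. The premise stays true. The conclusion stays false, since it depends only on points reachable from $x$ by nonempty paths.
\end{proof}

An spi-logic $L$ is \emph{$\D$-definable} if some set of $\D$-implications defines $\Kr_L$. Equivalently, the $\D$-implications in $L^+$ define $\Kr_L$.

\begin{lemma}\label{l:uni}
Every unimodal spi-logic is $\D$-definable.
\end{lemma}

\begin{proof}
Suppose that $\F\notin\Kr_L$. We look for a $\D$-implication in $L^+$ that fails in $\F$. Splitting conclusions into conjuncts, we may assume that some $(\sigma\to p)\in L$ fails at a point $x$. Then $p$ is not a conjunct of $\sigma$. If $x$ is on a cycle, Lemma~\ref{l:weak}~$(i)$ applies, so suppose that it is not.

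Let $\sigma^\top$ be true at a point $y$ of a frame for $L$. Map the tree of $\sigma$ homomorphically into this frame, with the root going to $y$, and make each variable true exactly at the images of the points where it is true in $\M_\sigma$. Then $\sigma$, and hence $p$, is true at $y$. So $y$ is also the image of a non-root point, and lies on a cycle of length at most $d(\sigma)$. It follows that $r\land\sigma^\top\to\D^{n}r$ is in $L^+$ for $n=d(\sigma)!$. This implication fails at $x$ when $r$ is true at $x$ only.
\end{proof}

Away from cycles, we can weaken implications further. Call a $\D$-implication $\alpha\to\beta$ \emph{tight} if, for each of its variables $p$, the premise $\alpha$ has the conjunct $p$ and a conjunct $\D_vp$ with $|v|\in\{1,2\}$. Variable-free $\D$-implications are tight. Call an implication \emph{returning} if it has the form $r\land\alpha\to\D_wr$, where $r$ is a variable, $\alpha$ is variable-free and $w$ is nonempty.

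\begin{lemma}\label{l:tight}
Suppose that a $\D$-implication in an spi-logic $L$ fails at a point $x$ that is not on a cycle. Then some tight or returning implication in $L$ fails at $x$.
\end{lemma}

\begin{proof}
Let the valuation $V$ refute $\sigma\to\tau$ at $x$, and let $Y$ be the set of points reachable from $x$ in one or two steps.

Suppose first that $Y$ contains distinct points $y_1$ and $y_2$, reached by the words $v_1$ and $v_2$ of length $1$ or $2$. For every variable $p$ of the implication, take fresh variables $p_1,p_2$ and substitute $p_1\land p_2$ for $p$. Then add the conjuncts $p_i$ and $\D_{v_i}p_i$, for $i=1,2$, to the premise. The result is tight and belongs to $L$. Make $p_i$ true on $V(p)\cup\{x,y_i\}$. Then $p_1\land p_2$ is true exactly on $V(p)\cup\{x\}$. As in Lemma~\ref{l:weak}~$(ii)$, the new implication fails at $x$.

Now suppose that $|Y|\le1$. Then $Y$ contains every point reachable from $x$ by a nonempty path. If all variables of $\tau$ are true throughout $Y$, then $\sigma^\top\to\tau^\top$ fails at $x$. Otherwise $Y=\{y\}$, and some variable $r$ of $\tau$ is false at $y$. As $\sigma$ is true at $x$, the variable $r$ occurs at no nonempty word in $\sigma$. It does occur at some nonempty word $w$ in $\tau$. Substituting $\top$ for the other variables, we see that $r\land\sigma^\top\to\D_wr$ is in $L$. It fails at $x$ when $r$ is true at $x$ only.
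\end{proof}

\subsection{Extending algebras by counters}
The next construction resembles the cascade product of automata. A \emph{counter} is a meet-semilattice $B$ with least element $0$ and a greatest element, together with a monotone map $f\colon B\to B$ and an element $c$ such that
\[
b\le f(b)\ \text{ for all }b,\qquad f(0)\le c\le f(b)\ \text{ for all }b\ne0.
\]
Given a SLO $\A$ and an element $a$ of $\A$, let $\A\ltimes_aB$ be the product of the two semilattices, with the operations
\[
\D_R(x,b)=\begin{cases}
(\D_Rx,\,c)&\text{if $b=0$ and $x\ge a$},\\
(\D_Rx,\,f(b))&\text{otherwise}.
\end{cases}
\]
The conditions on $c$ make these operations monotone. So $\A\ltimes_aB$ is a SLO, and the first projection is a homomorphism onto $\A$. Under a given valuation, we call the second coordinate of the value of a formula its \emph{count}.

\begin{lemma}\label{l:counter}
If $\A$ validates $\Delta_m$ and $f^m(0)$ is the greatest element of $B$, then $\A\ltimes_aB$ validates $\Delta_m$.
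\end{lemma}

\begin{proof}
We only need to compare counts. If $\chi$ has count $b$, then the count of $\D_R\chi$ is at least $f(b)\geq b$. Hence the count of any formula is at least the meet of the counts of its variables, which deals with the implications $\iota^\circ$. For $|u|=m$, the count of $\D_u\chi$ is the greatest element, which deals with the $\iota^u$.
\end{proof}

\subsection{From one algebra to continuum many logics}

\begin{theorem}\label{t:amp}
Let $L$ be a complete spi-logic, $\iota\in L$, and $\A$ a SLO such that
\begin{itemize}
\item[{\bf (w1)}] the $\D$-implications in $L$ that are valid in $\A$ define $\Kr_L$;
\item[{\bf (w2)}] $\A$ refutes $\iota$;
\item[{\bf (w3)}] $\A$ validates $\iota^{R^\ell}$, for some $R\in\R$ and $\ell\ge1$.
\end{itemize}
Then $\deg L=\cont$.
\end{theorem}

\begin{proof}
Let $\Delta$ be the set of implications in {\bf (w1)}, and let $\iota=(\sigma\to\tau)$. Condition {\bf (w3)} persists when $\ell$ is increased, so we assume $\ell\ge3$ and put $m=\ell+1$. Write $\D$ for $\D_R$, and set
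\[
\varphi=\D^\ell(r\land\sigma),\qquad\psi=\D^\ell(r\land\tau).
\]
With fresh variables $s$ and $t$, define $C_0(\chi)=t\land\chi$, $C_{i+1}(\chi)=s\land\D C_i(\chi)$, and
\[
\kappa_n=\bigl(\D\D C_n(\varphi)\to\D\D C_n(\psi)\bigr),\qquad n\ge3.
\]
Each $\kappa_n$ is derivable from $\iota$. By Lemma~\ref{l:weak}, all the logics
\[
\SPi+\bigl(\Delta_m\cup\{\kappa_n\mid n\in S\}\bigr),\qquad S\subseteq\{3,4,\dots\},
\]
have the same frames as $L$. To show that they are distinct, we construct, for each $k\ge3$, a SLO that refutes $\kappa_k$ and validates $\Delta_m$ and all $\kappa_n$ with $n\neq k$. We extend $\A$ twice.

\begin{claim}\label{c:first}
There is a SLO $\A'$ that validates $\Delta_m$ and $\D(t\land\varphi)\to\D(t\land\psi)$, and refutes $\varphi\to\psi$.
\end{claim}

\begin{proof}
Take a valuation in $\A$ that refutes $\iota$, and let $a$ be the value of $\sigma$. Let $B$ be the chain $0<1<\dots<m$, with $f(i)=\min(i+1,m)$ and $c=2$. Then $\A'=\A\ltimes_aB$ validates $\Delta_m$ by Lemma~\ref{l:counter}.

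Lift the valuation to $\A'$ with arbitrary counts, and give $r$ the value $(\top,0)$. Then $\D(r\land\sigma)$ has count $2$, while $\D(r\land\tau)$ has count $1$. So $\varphi$ has count $\ell+1$ and $\psi$ has count $\ell$, which refutes $\varphi\to\psi$.

Now take any valuation in $\A'$. By {\bf (w3)}, $\varphi\le\psi$ holds in the first coordinate. Both formulas have count at least $\ell$. If $t$ has count at most $\ell$, then $t\land\varphi\le t\land\psi$ in $\A'$. Otherwise $\D(t\land\psi)$ has the greatest count $m$. In both cases $\D(t\land\varphi)\le\D(t\land\psi)$.
\end{proof}

Fix $k\ge3$. Let $B_k$ be $\{0,\dots,k+1\}\times\{0,1\}$ with the product order, extended by two new elements $e<\top$ above all the pairs. Put $c=(2,1)$ and
\[
f(i,0)=(i+1,1)\ \text{ for }i\le k,\qquad f(k+1,0)=f(i,1)=e\ \text{ for all }i,
\]
and $f(e)=f(\top)=\top$. This is a counter with $0=(0,0)$ and $f^3(0)=\top$. Moreover,
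\begin{equation}\label{e:ff}
f^2(i,0)=e\ \text{ for }i\le k,\qquad f^2(k+1,0)=\top.
\end{equation}
Take a valuation in $\A'$ that refutes $\varphi\to\psi$, and let $a'$ be the value of $\varphi$. Set $\A_k=\A'\ltimes_{a'}B_k$. From now on, counts are taken in $B_k$. By Lemma~\ref{l:counter}, $\A_k$ validates $\Delta_m$.

\begin{claim}
For $n\ge3$, the algebra $\A_k$ validates $\kappa_n$ iff $n\ne k$.
\end{claim}

\begin{proof}
By Claim~\ref{c:first}, $\kappa_n$ holds in the first coordinate, so we compare counts. Take any valuation. Let $b$ be the count of $s$, and let $y_i$ and $z_i$ be the counts of $C_i(\varphi)$ and $C_i(\psi)$. Since $\ell\geq3$, both $\varphi$ and $\psi$ have count $\top$. So $y_0=z_0$ is the count of $t$.

If $b=0$, then $y_n=z_n=0$, and both sides of $\kappa_n$ have count $f(1,1)=f(2,1)=e$. So assume $b\neq0$. As $b\land(1,1)\ne0$, the counts $y_i$ and $z_i$ are nonzero for $i\ge1$. Therefore
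\[
y_{i+1}=b\land f(y_i),\qquad z_{i+1}=b\land f(z_i)\qquad(i\geq1),
\]
and the two sides of $\kappa_n$ have counts $f^2(y_n)$ and $f^2(z_n)$. If $y_0\ne0$, then $y_1=z_1$ and these counts are equal. It remains to consider $y_0=0$, in which case
\begin{equation}\label{e:start}
y_1\le b\land(2,1),\qquad z_1\ge b\land(1,1).
\end{equation}

If $b\ge(0,1)$, then $z_1\geq(0,1)$, $z_2\ge b\land e$ and $z_3=b$. So $z_n=b\ge y_n$, and $\kappa_n$ holds. Otherwise $b=(j,0)$ with $1\le j\le k+1$. Induction from \eqref{e:start} gives
\begin{equation}\label{e:end}
y_n\le(\min(j,n+1),0),\qquad z_n\ge(\min(j,n),0).
\end{equation}
By \eqref{e:ff}, $\kappa_n$ can fail only if $\min(j,n+1)=k+1>\min(j,n)$. This forces $n=k$.

Conversely, lift the valuation that was used to define $a'$, and give $t$ and $s$ the values $(\top,0)$ and $(\top,(k+1,0))$. Equality then holds in \eqref{e:start} and \eqref{e:end}. So the premise of $\kappa_k$ has count $\top$, and its conclusion has count $e$.
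\end{proof}

The algebras $\A_k$ are as required.
\end{proof}

\section{Logics that fail in a serial frame}\label{s:nonserial}

We first combine the results of \S\ref{s:tools} in the form in which they will be applied.

\begin{lemma}\label{l:crit}
Let $L$ be complete and $\D$-definable, and let $m\ge1$. Suppose that a SLO $\A$ refutes $L$ but validates
\begin{itemize}
\item[(a)] $\iota^u$, for all $\iota\in L$ and all words $u$ of length $m$;
\item[(b)] all tight implications in $L$;
\item[(c)] $r\land\alpha\to\D_{w^m}r$, for all returning implications $r\land\alpha\to\D_wr$ in $L$.
\end{itemize}
Then $\deg L=\cont$.
\end{lemma}

\begin{proof}
Conditions {\bf (w2)} and {\bf (w3)} are immediate. The implications in (a)--(c) are $\D$-implications in $L$. For (c), note that in a frame for $L$ every point satisfying $\alpha$ has a $w$-path, and hence a $w^m$-path, to itself.

To check {\bf (w1)}, let $\F\notin\Kr_L$. Some $\D$-implication in $L$ fails at a point $x$ of $\F$. If $x$ is on a cycle, then an implication in (a) fails in $\F$, by Lemma~\ref{l:weak}. Otherwise, by Lemma~\ref{l:tight}, a tight or returning implication in $L$ fails at $x$. In the second case, the corresponding implication in (c) fails at $x$ when $r$ is true at $x$ only. Now apply Theorem~\ref{t:amp}.
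\end{proof}

\begin{theorem}\label{t:nonserial}
Every $\D$-definable spi-logic that fails in some serial frame has degree $\cont$.
\end{theorem}

\begin{proof}
Passing to $L^+$, we assume that the given logic $L$ is complete. Define the \emph{width} of a formula as the largest number of distinct nonempty words at which a single variable occurs in it; variable-free formulas have width $0$. By assumption, $L\setminus\Ser$ contains $\D$-implications. Choose one, $\sigma\to\tau$, whose premise has the least possible width $k$. Since it is not in $\Ser$, its conclusion contains a variable.

\smallskip
\emph{Case} 1: $k=0$. Substituting $r$ for all variables, we see that $L$ contains a returning implication $r\land\sigma^\top\to\D_wr$. Take $m>\max(|w|,2)$. Let $\A$ be the chain $0<1<\dots<m$ with an extra element $e$ such that $0<e<m$ and $e$ is incomparable with $1,\dots,m-1$. For all $R$, put
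\[
\D_Ri=\min(i+1,m),\qquad\D_Re=1.
\]
This is a SLO. It refutes the returning implication when $r$ has the value $e$, as the premise then has the value $e$ and the conclusion has the value $|w|<m$.

Any $m$ diamonds send every element to the top, so (a) and (c) of Lemma~\ref{l:crit} hold. Consider a tight implication and a valuation. If one of its variables has the value $e$, then the premise is below $e\land1$ or $e\land2$, and both are $0$. Otherwise all its variables have values in the chain, where $i\le\D_Ri$. Then the premise is below the meet of these values, and this meet is below the conclusion. So (b) holds too.

\smallskip
\emph{Case} 2: $k\ge1$. Now $L$ contains no returning implications, so (c) is vacuous. Also, $L$ is valid in the one-point serial frame. Otherwise some $\D$-implication in $L$ would have a variable in its conclusion that is absent from its premise, and substituting $\top$ for the other variables would give $k=0$.

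We may assume that each variable $p$ of $\sigma\to\tau$ occurs in $\tau$ at exactly one word $w_p$. To arrange this, take a fresh variable $p_w$ for each word $w$ at which $p$ occurs in $\tau$. Substitute the conjunction of the $p_w$ for $p$, and then keep only $p_w$ at the occurrences at $w$ in the conclusion. The result is in $L$, and the width of the premise does not grow. It is not in $\Ser$, because $\sigma\to\tau$ is derivable from it.

The words $w_p$ are nonempty. Let $\pi_p=\D_{w_p}\D_{w_p}p$. Obtain $\tau^\sharp$ from $\tau$ by substituting $\pi_p$ for each $p$. Obtain $\sigma^\sharp$ from $\sigma$ by deleting the variable conjuncts, substituting $\pi_p$ for each remaining occurrence of $p$, and finally adding all variables of $\tau$ as conjuncts. The width of $\sigma^\sharp$ is $k$. In its tree model, the only labelled points are the root and some leaves of depth at least $3$.

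\begin{claim}\label{c:inL}
The implication $\sigma^\sharp\to\tau^\sharp$ is in $L$.
\end{claim}

\begin{proof}
Let $\sigma^\sharp$ be true at $x$ in a model on a frame for $L$, and let $X_p$ be the set defined by $\pi_p$. Under the valuation $p\mapsto X_p\cup\{x\}$, the formula $\sigma$ is true at $x$, and hence so is $\tau$. Each occurrence of $p$ in $\tau$ is then witnessed by a point of $X_p\cup\{x\}$ at the end of a $w_p$-path from $x$. If that point is $x$, then $x$ has a $w_p$-path to itself. Since $p$ is true at $x$ in the original model, we get $x\in X_p$. So all the witnesses lie in the respective sets $X_p$, and $\tau^\sharp$ is true at $x$. As $L$ is complete, the claim follows.
\end{proof}

Let $\M=\M^\infty_{\sigma^\sharp}$ and $\A=\A(\M)$.

\begin{claim}\label{c:fails}
The formula $\tau^\sharp$ is false at the root of $\M$.
\end{claim}

\begin{proof}
Suppose that $h\colon\M_{\tau^\sharp}\to\M$ is a root-preserving homomorphism. Regard the trees of $\sigma$ and $\tau$ as parts of those of $\sigma^\sharp$ and $\tau^\sharp$. Let $p$ be true at the point $y$ of $\M_\tau$. The root of $\M$ has a $w_p$-path to $h(y)$, which continues by a $w_p^2$-path to a point where $p$ is true. This last point ends the $w_p^2$-path attached to some point $y'$ of $\M_\sigma$ where $p$ is true. Since paths in a tree are unique, $h(y)=y'$.

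Thus $h$ maps the labelled points of $\M_\tau$ and their ancestors into $\M_\sigma$, preserving variables. Sending all other points of $\M_\tau$ to $\infty$, we obtain a root-preserving homomorphism into $\M_\sigma^\infty$. By Lemma~\ref{l:serial}, this contradicts $(\sigma\to\tau)\notin\Ser$.
\end{proof}

\begin{claim}\label{c:tight}
The algebra $\A$ validates every tight implication in $L$.
\end{claim}

\begin{proof}
Let $(\alpha\to\beta)\in L$ be tight, and let $\theta$ be a substitution such that $\alpha\theta$ is true at a point $y$ of $\M$. If $\theta(p)$ is variable-free, then it is true everywhere in $\M$, and we may replace $p$ by $\top$ in $\alpha\to\beta$. So we assume that $\theta(p)$ contains a variable for each variable $p$ of $\alpha\to\beta$. We show that $\alpha$ has width less than $k$.

Fix $p$, and let $q$ occur at $v$ in $\theta(p)$. Let $U$ be the set of words at which $p$ occurs in $\alpha$. For each $u\in U$, a $uv$-path leads from $y$ to a point where $q$ is true. By tightness, $U$ contains the empty word and a word of length $1$ or $2$. No path of length $1$ or $2$ in $\M$ joins two labelled points, so $v$ is nonempty.

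Clearly $y\ne\infty$. Let $z$ be the word of the path from the root to $y$. The words $zuv$, for $u\in U$, are distinct nonempty words at which $q$ occurs in $\sigma^\sharp$. Hence $|U|\le k$, and $U$ contains at most $k-1$ nonempty words.

By the choice of $k$, the implication $\alpha\to\beta$ is in $\Ser$. Since $\M$ is serial, $\beta\theta$ is true at $y$.
\end{proof}

By Claims~\ref{c:inL} and~\ref{c:fails}, $\A$ refutes $L$, and Claim~\ref{c:tight} gives (b). Every path of length $m=d(\sigma^\sharp)+1$ in $\M$ ends in $\infty$, where $L$ is valid. This gives (a). In both cases, Lemma~\ref{l:crit} completes the proof.
\end{proof}

\begin{example}
For the transitivity axiom $\D\D p\to\D p$ we have $k=1$, and $\sigma^\sharp\to\tau^\sharp$ is $p\land\D^4p\to\D^3p$. The model $\M$ is the intransitive chain $0,1,2,3,4$ together with $\infty$. The algebra $\A$ has seven elements:
\[
\emptyset,\quad\{0\},\quad\{1\},\quad\{2\},\quad\{3\},\quad\{0,4\},\quad\{0,1,2,3,4,\infty\}.
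\]
It refutes transitivity. Yet every non-transitive frame refutes some consequence of transitivity that is valid in $\A$.
\end{example}

\begin{corollary}
The following spi-logics have degree $\cont$:
\begin{itemize}
\item[--] every unimodal spi-logic all of whose frames are reflexive, or all transitive, or all symmetric, or all Euclidean, or all dense, or all functional;
\item[--] the Reflection Calculus $\mathsf{RC}$;
\item[--] every spi-logic other than $\SPi$ that is axiomatised by implications of the form $\D_up\to\D_wp$ with $w$ nonempty.
\end{itemize}
\end{corollary}

\begin{proof}
Each of these logics fails in a serial frame. The unimodal ones are $\D$-definable by Lemma~\ref{l:uni}, and the others are axiomatised by $\D$-implications.
\end{proof}

The first item includes the logic of all unimodal implications. So continuum many unimodal spi-logics have no frames at all.

\section{Logics valid in all serial frames}\label{s:serial}

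Below $\Ser$, an incomplete logic itself supplies the algebra needed in Theorem~\ref{t:amp}. We use the standard canonical model whose points are formulas.

\begin{theorem}\label{t:below}
Let $L\subseteq\Ser$ be an incomplete spi-logic that contains all variable-free implications of $L^+$. Then $\deg L=\cont$.
\end{theorem}

\begin{proof}
Take $\iota=(\sigma\to\tau)$ in $L^+\setminus L$. Let $\M$ have as points the formulas $\varphi$ such that $(\sigma\to\D_u\varphi)\in L$ for some, possibly empty, word $u$. Draw an $R$-edge from $\varphi$ to $\psi$ if $(\varphi\to\D_R\psi)\in L$, and make $p$ true at $\varphi$ if $(\varphi\to p)\in L$. By induction on $\chi$,
\begin{equation}\label{e:truth}
\chi\text{ is true at }\varphi\quad\text{iff}\quad(\varphi\to\chi)\in L.
\end{equation}
For the diamond step, note that if $(\varphi\to\D_R\chi)\in L$, then $\chi$ is itself a point and an $R$-successor of $\varphi$. By \eqref{e:truth}, the algebra $\A=\A(\M)$ validates $L$ and refutes $\iota$. We check the other hypotheses of Theorem~\ref{t:amp} for $L^+$.

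By Lemma~\ref{l:serial}, every implication in $L$ whose conclusion is a variable lies in $\SPi$. Splitting conclusions into conjuncts, we see that $L$ is axiomatised by its $\D$-implications. This gives {\bf (w1)}.

Let $\ell=d(\sigma)+1$, and let $\varphi$ be the end of a path of length $\ell$ in $\M$. Then $(\sigma\to\D_u\varphi)\in L$ for some $u$ with $|u|\ge\ell$. By Lemma~\ref{l:serial}, $\varphi$ is variable-free. Suppose that a substitution instance $\sigma\theta$ is true at $\varphi$. Then $\varphi\to\tau\theta$ is in $L^+\subseteq\Ser$, so $\tau\theta$ is variable-free as well. By assumption, $\varphi\to\tau\theta$ is in $L$, and so $\tau\theta$ is true at $\varphi$. Thus $\A$ validates $\iota^{R^\ell}$ for every $R$, which is {\bf (w3)}.
\end{proof}

From here to the end of \S\ref{s:strict}, the language is unimodal. Set
\[
\nu_n=(\D^n\top\to\D^{n+1}\top).
\]
Every variable-free formula $\sigma$ is equivalent in $\SPi$ to $\D^{d(\sigma)}\top$. Hence every variable-free implication outside $\SPi$ is interderivable with some $\nu_n$. Also, $\nu_n$ is derivable from $\nu_h$ whenever $h\le n$.

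\begin{lemma}\label{l:varfree}
If $L\subseteq\Ser$, then $L$ and $L^+$ contain the same variable-free implications.
\end{lemma}

\begin{proof}
Suppose that $\nu_n\in L^+$. The frame consisting of a single path with $n$ edges refutes $\nu_n$. So it refutes some $(\sigma\to\tau)\in L$ at a point $x$, of height $h\le n$ say. Extend the path by an edge to a new reflexive point. The new frame is serial, so $\tau$ becomes true at $x$. As the new point is at distance $h+1$ from $x$, we have $d(\tau)>h\geq d(\sigma)$. Now $\sigma^\top\to\tau^\top$ yields $\nu_h\in L$, and hence $\nu_n\in L$.
\end{proof}

\begin{theorem}\label{t:main}
Every unimodal spi-logic $L$ has degree $1$ or $\cont$. If $\deg L=1$, then $L$ is complete and valid in all serial frames.
\end{theorem}

\begin{proof}
If $L\not\subseteq\Ser$, then $\deg L=\cont$ by Lemma~\ref{l:uni} and Theorem~\ref{t:nonserial}. Suppose that $L\subseteq\Ser$ and $\deg L>1$. Then some $L'\subsetneq L^+\subseteq\Ser$ has the same frames as $L$. By Lemma~\ref{l:varfree} and Theorem~\ref{t:below}, $\deg L=\deg L'=\cont$. Finally, $\deg L=1$ implies $L=L^+$.
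\end{proof}

\begin{remark}
Several of our algebras have no least element fixed by $\D$, but this is not the source of the dichotomy. In~\cite[\S9.2]{KKTWZ}, logics are also considered with a constant $\bot$ and the axioms $\bot\to p$ and $\D\bot\to\bot$. Theorem~\ref{t:main} transfers to those of them that are valid in the one-point reflexive frame.

Indeed, such a logic is generated by its $\bot$-free part, since $\bot$ occurs in a conclusion only if it occurs in the premise. Conversely, let $L$ be an spi-logic valid in that frame. Then every variable in a conclusion of $L$ occurs in the premise. So adjoining to a SLO for $L$ a new least element $\bot$, with $\D\bot=\bot$, preserves the validity of $L$. Hence taking $\bot$-free parts is a frame-preserving bijection between the two families of logics.
\end{remark}

\section{Logics of degree one}\label{s:strict}

\subsection{Co-splittings}
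An spi-logic $L$ is a \emph{co-splitting} if there is an spi-logic $L^*$ such that every spi-logic $L'$ satisfies exactly one of $L\subseteq L'$ and $L'\subseteq L^*$. Let $N_n=\SPi+\{\nu_n\}$, so that $N_0\supseteq N_1\supseteq\cdots$. These logics are complete, as are all spi-logics with variable-free axioms~\cite[\S4.1]{KKTWZ}.

\begin{theorem}\label{t:split}
The co-splittings are exactly the logics $N_n$, for $n\ge0$. Every join of co-splittings is $\SPi$ or one of the $N_n$, and has degree $1$.
\end{theorem}

\begin{proof}
Let $\mathfrak Z_n$ be the chain $z_0>z_1>\dots>z_{n+1}$ with $\D z_i=z_{\min(i+1,n+1)}$. It refutes $\nu_n$. If $\nu_n\notin L'$, then $\top,\D\top,\dots,\D^{n+1}\top$ are pairwise inequivalent in $L'$. So $\mathfrak Z_n$ is a quotient of the algebra of variable-free formulas modulo $L'$, and it validates $L'$. Thus $N_n$ is a co-splitting, with the logic of $\mathfrak Z_n$ as $L^*$.

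For the converse, observe that a tree of height less than $n$ validates $\nu_n$. Therefore
\begin{equation}\label{e:shallow}
(\sigma\to\tau)\in N_n\text{ and }d(\sigma)<n\quad\text{imply}\quad(\sigma\to\tau)\in\SPi.
\end{equation}
Let $L$ be a co-splitting with partner $L^*$. Then $L\ne\SPi$, so some finite tree refutes $L$. The logic of this tree is contained in $L^*$, whence $(\D^h\top\to p)\in L^*$ for some $h$. If $N_0\subseteq L^*$, then $L^*$ contains $\top\to p$, and hence $L$, which is impossible. So $L\subseteq N_0$. By \eqref{e:shallow}, there is a greatest $n$ with $L\subseteq N_n$. Then $N_{n+1}\subseteq L^*$, and so $(\D^{n+1}\top\to p)\in L^*$.

Take $\sigma\to\tau$ in $L\setminus L^*$. The last observation gives $d(\sigma)\le n$, and \eqref{e:shallow} gives $d(\sigma)=n$. Add to $\M_\sigma$ an unlabelled reflexive successor of the root. The resulting frame validates $\nu_n$, so $\tau$ is now true at the root, although it was false there in $\M_\sigma$. Hence some conjunct of $\tau$ is variable-free and false at the root of $\M_\sigma$. Its depth exceeds $n$. Substituting $\top$ for all variables, we get $\nu_n\in L$, that is, $L=N_n$.

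The statement about joins follows because the $N_n$ form a descending chain. A logic with the same frames as $N_n$ is contained in $N_n\subseteq\Ser$, and it contains $\nu_n$ by Lemma~\ref{l:varfree}. So $\deg N_n=1$. As $\SPi$ is complete and is the least spi-logic, $\deg\SPi=1$.
\end{proof}

\subsection{Continuum many logics of degree one}
For $j\ge2$, let $\G_j$ be the tree with two branches
\[
x,y_1,\dots,y_{j+1}\qquad\text{and}\qquad x,z_1,\dots,z_{j+2}.
\]
Call all its points except $z_{j+1}$ \emph{marked}. Let $\sigma_j(p)$ be the formula whose tree model is $\G_j$ with $p$ true exactly at the marked points. Put
\[
\tau_j(p)=\D(\D^jp\land\D^{j+1}\top),\qquad\gamma_j=\bigl(\sigma_j(p)\to\tau_j(p)\bigr).
\]
For $S\subseteq\{2,3,\dots\}$, let $L_S=\SPi+\{\gamma_j\mid j\in S\}$. For a finite set $Q$ of variables, we write $\sigma_j(Q)$ and $\tau_j(Q)$ for the results of substituting $\bigwedge Q$ for $p$.

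A \emph{$j$-fork} in a frame is a homomorphism from $\G_j$ to that frame. We keep the names $x,y_i,z_i$ for the images, and call the images of marked points marked. The fork is \emph{served} if $x$ has a successor of height at least $j+1$ from which a path of length $j$ leads to a marked point. A frame validates $\gamma_j$ iff all its $j$-forks are served.

If $y_1$ has height greater than $j$, then it serves the fork. So in an unserved fork, $y_1$ has height exactly $j$, the point $y_{j+1}$ is a dead end, and $y_1\ne z_1$. Comparing heights, we find that
\begin{equation}\label{e:forks}
\text{the only unserved fork of any index in $\G_j$ is the identity $j$-fork.}
\end{equation}

Fix $S$. Call a finite tree model \emph{closed} if $\sigma_j(Q)\to\tau_j(Q)$ holds at all its points, for all $j\in S$ and all nonempty finite sets $Q$ of variables.

\begin{lemma}\label{l:closed}
Let $\M$ be a closed finite tree model and $(\alpha\to\beta)\in L_S^+$. If $\alpha$ is true at the root of $\M$, then so is $\beta$.
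\end{lemma}

\begin{proof}
Suppose that $\beta$ is false at the root. We extend $\M$ to a model on a frame for $L_S$ in which $\beta$ is still false at the root. Since extensions preserve the truth of formulas, this proves the lemma.

We assign to some points $x$ a formula $b(x)$, the \emph{ban} at $x$, and maintain the following condition:
\begin{itemize}
\item[$(*)$] for every successor $y$ of a point $x$ with a ban, either some variable conjunct of $b(x)$ is false at $y$, or $b(x)$ has a conjunct $\D\theta$ such that $y$ is a dead end or $b(y)=\theta$.
\end{itemize}
By induction on depth, $(*)$ implies that $b(x)$ is false at every successor of $x$.

The initial bans are assigned from the root towards the leaves. Choose a conjunct of $\beta$ that is false at the root. If it is a variable, stop. If it is $\D\theta$, ban $\theta$ at the root, and repeat the procedure with $\theta$ at each successor. As long as $(*)$ holds, $\beta$ stays false at the root.

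Suppose that the current finite model has an unserved $j$-fork, with $j\in S$. Add new unlabelled points $f_1,\dots,f_j,e_1,\dots,e_{j+1}$ and the edges of the two paths
\begin{equation}\label{e:repair}
x,f_1,\dots,f_j,v\qquad\text{and}\qquad f_1,e_1,\dots,e_{j+1},
\end{equation}
where $v$ is a marked point of the fork. This serves the fork. The only existing point that gains a successor is $x$, so dead ends remain dead ends. We show that $v$ and bans at the new points can be chosen so that $(*)$ is preserved.

First try the dead end $v=y_{j+1}$, for which $f_1$ generates a tree. If $x$ has no ban, we are done. Let $\theta=b(x)$. If $\theta$ is false at $f_1$, we assign bans to the new points by the initial procedure; the dead end $v$ needs no new ban.

So suppose that $\theta$ is true at $f_1$, and let $Q$ be the set of its variables. They all occur in $\theta$ at depth $j$ only, and
\begin{equation}\label{e:theta}
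\bigl(\D^j{\textstyle\bigwedge}Q\land\D^{j+1}\top\to\theta\bigr)\in\SPi.
\end{equation}
Before the repair, $\theta$ was false at $z_1$, whose height is at least $j+1$. So $Q\ne\emptyset$.

We claim that some $q\in Q$ is false at a marked point of the fork. Otherwise all marked points are labelled, and so belong to $\M$. Every successor of a point of $\M$ is either in $\M$ or is the point $f_1$ of some repair. As the indices in $S$ are at least $2$, the successors of such an $f_1$ lie outside $\M$. Hence $z_{j+1}$ is in $\M$ too. No edges are ever added between points of $\M$, so $\sigma_j(Q)$ is true at $x$ in $\M$. Since $\M$ is closed, \eqref{e:theta} makes $\theta$ true at a successor of $x$ in $\M$. This contradicts $(*)$.

Now let $v$ be a marked point where $q\in Q$ is false. Choose formulas $\theta_0=\theta,\theta_1,\dots,\theta_j$ such that $\D\theta_{i+1}$ is a conjunct of $\theta_i$, for $i<j$, and $q$ is a conjunct of $\theta_j$. Put $b(f_i)=\theta_i$ for $1\le i\le j$, and $b(e_i)=\theta_{i+1}$ for $1\le i<j$. As $q$ is false at $v$ and at $e_j$, condition $(*)$ holds.

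Served forks remain served. We repeat the repair step in such a way that each $j$-fork with $j\in S$ is eventually dealt with. The union of the resulting models satisfies $(*)$ and is based on a frame for $L_S$.
\end{proof}

\begin{theorem}\label{t:many}
The logics $L_S$, for $S\subseteq\{2,3,\dots\}$, are pairwise distinct and have degree $1$. If $S\ne\emptyset$, then $L_S$ is not a join of co-splittings.
\end{theorem}

\begin{proof}
By \eqref{e:forks}, $\G_j$ validates $L_S$ iff $j\notin S$, so the logics are distinct. A frame consisting of a single finite path has no unserved forks, so $L_S$ contains no $\nu_n$. The last statement therefore follows from Theorem~\ref{t:split}.

Next we show that $L_S$ is complete. Let $(\alpha\to\beta)\in L_S^+$. Starting from $\M_\alpha$, repeat the following step. If $\sigma_j(Q)$ is true and $\tau_j(Q)$ is false at a point, for some $j\in S$ and $Q\ne\emptyset$, attach a copy of the tree model of $\tau_j(Q)$ at that point.

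This step does not change heights, and every new point is unlabelled or a dead end. So it applies only at points of $\M_\alpha$, and only for finitely many pairs $(j,Q)$. The process thus ends in a closed model $\M_{\alpha'}$. Each step applies an instance of $\gamma_j$ to a subformula, so $(\alpha\to\alpha')\in L_S$. By Lemma~\ref{l:closed}, $(\alpha'\to\beta)\in\SPi$. Hence $(\alpha\to\beta)\in L_S$.

Finally, let $L'$ have the same frames as $L_S$. Then $L'\subseteq L_S$ by completeness. Fix $j\in S$; we show that $\gamma_j\in L'$. The frame $\G_j$ refutes some $(\alpha\to\beta)\in L'$ under a valuation $V$, which we take to be empty on all variables outside $\alpha\to\beta$. The failure is at the root $x$, since all other points generate frames for $L_S$. Let $Q$ be the set of variables true at all marked points. Obtain $\M$ from $(\G_j,V)$ by attaching the tree model of $\tau_j(Q)$ at $x$, and let $f$ be the new successor of $x$.

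The model $\M$ is closed. Indeed, at most one new point is labelled, and its parent and grandparent are unlabelled. So a fork whose marked points are all labelled lies in $\G_j$. By \eqref{e:forks}, it is served in $\G_j$ unless it is the identity fork, for which we have just provided.

By Lemma~\ref{l:closed}, $\beta$ is true at $x$ in $\M$. So $\beta$ has a conjunct $\D\theta$ such that $\theta$ is true at $f$ and false at $y_1$ and $z_1$. Truth at $f$ implies that $d(\theta)\le j+1$, and that all variables of $\theta$ are in $Q$ and occur at depth $j$ only. Falsity at $y_1$ then gives $d(\theta)=j+1$. Falsity at $z_1$ gives a variable $q$ of $\theta$ that is false at $z_{j+1}$. Thus $V(q)$ is exactly the set of marked points.

Substitute $\top$ for all variables other than $q$, obtaining $(\alpha'\to\beta')\in L'$. The formula $\alpha'$ is true at the root of the tree model of $\sigma_j(q)$, so $\sigma_j(q)\to\alpha'$ is in $\SPi$. By the properties of $\theta$, so is $\beta'\to\tau_j(q)$. Hence $\gamma_j\in L'$, and $L'=L_S$.
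\end{proof}

\section{Conclusion}\label{s:concl}

In the unimodal language, a class of frames defined by strictly positive implications is the frame class of either one spi-logic or continuum many. Uniqueness requires the class to contain all serial frames. Two problems are left open.

(1) With several diamonds, Theorems~\ref{t:nonserial} and~\ref{t:below} show that a degree other than $1$ and $\cont$ could arise in two ways only. The logic might not be $\D$-definable, or two logics contained in $\Ser$ might have the same frames but different variable-free implications. In the unimodal case, Lemmas~\ref{l:uni} and~\ref{l:varfree} exclude these possibilities.

\begin{question}
Does Theorem~\ref{t:main} hold in every countable signature?
\end{question}

(2) Theorem~\ref{t:many} shows that no countable list can exhaust the logics of degree $1$, and we have no intrinsic description of all of them. By Lemma~\ref{l:serial}, the necessary condition $\SPi+\Sigma\subseteq\Ser$ can be tested in polynomial time for finite $\Sigma$.

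\begin{question}
Is it decidable whether a given finite set of unimodal implications axiomatises an spi-logic of degree $1$?
\end{question}

\end{document}
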